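\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\post}{post}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\CC}{\mathcal{C}}

\title{Latt\`es maps and the length--area method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yin's characterization of Latt\`es maps by tile counting, using only classical complex analysis. The proof also shows that the assumption on periodic critical points can be dropped.
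\end{abstract}

\maketitle
\tableofcontents

\section{Background}
\noindent
A rational map $f$ of degree at least two is a \emph{Latt\`es map} if some holomorphic self-map of a complex torus is semiconjugate to $f$ by a nonconstant holomorphic map from the torus to $\Ch$. Such a map stretches a flat cone metric by the constant factor $(\deg f)^{1/2}$. These maps are the exceptional case of many rigidity theorems. For example, Zdunik \cite{Zdu} proved that no other rational map has a measure of maximal entropy that is absolutely continuous with respect to area. A survey is given in \cite{MilLattes}.

\emph{Thurston maps} are topological models of postcritically finite rational maps \cite{DH}. They come with no conformal structure. When such a map is expanding, one can still measure its rate of expansion, following Bonk and Meyer \cite{BM}, by counting the tiles needed to cross the sphere. Yin \cite{Yin} discovered that this count detects Latt\`es maps.

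Yin's proof has two parts. The first starts from an invariant Jordan curve for an iterate of $f$, and uses Menger's theorem to build a visual metric with expansion factor $(\deg f)^{1/2}$. The second shows that this metric is Ahlfors $2$-regular and then applies four substantial theorems: the uniformization theorem of Bonk and Kleiner \cite{BK}, the quasisymmetric criterion for rationality in \cite{BM}, the absolute continuity theorem of Heinonen and Koskela \cite{HK}, and Meyer's characterization of Latt\`es maps by dimension \cite{Mey}. The only other proof we know is the reworking in \cite[Chapter~20]{BM}, which also passes through this visual metric.

\section{Summary of Results}
\noindent
Let $f$ be an expanding Thurston map and $\CC$ a Jordan curve through its postcritical points. The curve $\CC$ pulls back under $f^n$ to a tiling of the sphere, and $D_n(f,\CC)$ is the least number of these tiles needed to join opposite sides of $\CC$. Precise definitions are in Section~\ref{tiles}.

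\begin{thm}\label{main}
Consider the following conditions on a map $f\colon\Sp\to\Sp$.
\begin{enumerate}
\item[(a)] $f$ is an expanding Thurston map.
\item[(b)] No critical point of $f$ is periodic.
\item[(c)] For some Jordan curve $\CC\supset\post(f)$ and some $c>0$, we have $D_n(f,\CC)\ge c(\deg f)^{n/2}$ for all $n\ge1$.
\end{enumerate}
If $f$ is topologically conjugate to a Latt\`es map, then all three conditions hold, and every Jordan curve containing $\post(f)$ works in \textup{(c)}. Conversely, if \textup{(a)} and \textup{(c)} hold, then $f$ is topologically conjugate to a Latt\`es map.
\end{thm}

This is the main theorem of \cite{Yin}, except that (b) is assumed there in the converse direction as well.

Our proof of the converse needs no invariant curve, visual metric or quasisymmetric map, and no earlier rigidity theorem for Latt\`es maps. It runs as follows. Put $d=\deg f$. Condition (c) says that $f^n$ stretches every path of definite size to length at least a constant times $d^{n/2}$ (Lemma~\ref{length}). Pull back the spherical metric by $f^n$, divide it by $d^{n/2}$, and uniformize. By the length--area method, the resulting density in $L^2(\C)$ makes an angle with the spherical density that stays away from $\pi/2$ (Lemma~\ref{equi}). Normalized pullback is an isometry of $L^2(\C)$, so Pythagoras' theorem produces a density that is almost a pullback, and Koebe's theorem makes it regular off the postcritical set (Lemma~\ref{almost}). In the limit, this forces any two non-postcritical points with the same image to have the same local degree (Proposition~\ref{degrees}). Hence $f$ lifts to the plane, where the length estimate gives the conjugacy directly (Theorem~\ref{suff}).

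Several ingredients are borrowed. The sequence of uniformizations is Thurston's iteration \cite{DH}. The equicontinuity argument is the Courant--Lebesgue lemma \cite{Cou}. The Hilbert space step is a nonautonomous version of von Neumann's mean ergodic theorem. Deriving rigidity from the regularity of an invariant density is familiar from proofs of Zdunik's theorem; see \cite{May} and \cite[Chapter~19]{BM}, where parabolicity is also detected by comparing local degrees. The conjugacy in Section~\ref{sufficiency} is the classical construction for expanding maps of tori \cite{Shu}. What we add is a way to run the density argument on Thurston's iteration, without first showing that $f$ is conjugate to a rational map.

\section{Expanding Thurston Maps and Tiles}\label{tiles}
\noindent
We identify $\Sp$ with $\Ch$ by an arbitrary homeomorphism. Unless another metric is named, lengths and diameters on the sphere refer to $\sigma(z)|dz|$, where
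\[
\sigma(z)=\frac1{1+|z|^2},\qquad \int_\C\sigma^2=\pi .
\]

A \emph{Thurston map} is an orientation-preserving branched covering $f\colon\Sp\to\Sp$ of degree $d\ge2$ for which the set
\[
P=\post(f)=\{f^n(x): n\ge1,\ x\text{ a critical point of }f\}
\]
is finite. Then $f(P)\subset P$, the set $P$ contains the critical values of all iterates, and $\post(f^m)=P$ for $m\ge1$. We write $\deg_f(x)$ for the local degree at $x$.

Fix a Jordan curve $\CC\supset P$. An \emph{$n$-tile} is the closure of a component of $f^{-n}(\Sp\setminus\CC)$. The map $f$ is \emph{expanding} if the largest diameter of an $n$-tile tends to $0$. We use the following basic facts from \cite[Chapters~5 and~6]{BM}. The $n$-tiles cover $\Sp$, and $f^n$ maps each of them homeomorphically onto a $0$-tile. Expansion does not depend on $\CC$ or on the metric inducing the topology, and it implies $\#P\ge3$.

Suppose that $\#P\ge3$. The points of $P$ cut $\CC$ into closed arcs called \emph{edges}. A set \emph{joins opposite sides} if it meets two disjoint edges or, in the case $\#P=3$, all three edges. The number $D_n=D_n(f,\CC)$ is the least number of $n$-tiles whose union is connected and joins opposite sides.

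For $p\in P$, let $W(p)$ be the complement in $\Sp$ of the edges that do not contain $p$. It is the complement of an arc, hence an open disk, and $W(p)\cap P=\{p\}$. These disks cover $\Sp$. The next lemma is standard; compare the discussion of flowers in \cite[Chapter~5]{BM}.

\begin{lem}\label{flower}
\textup{(1)} A set joins opposite sides if and only if it lies in no $W(p)$.

\textup{(2)} If $E$ is connected and $f^n(E)\subset W(p)$, then the $n$-tiles that meet $E$ have a common point.
\end{lem}

\begin{proof}
A set fails to join opposite sides exactly when all the edges it meets contain one point $p\in P$. This is (1).

For (2), let $V$ be the component of $f^{-n}(W(p))$ containing $E$. The disk $W(p)$ contains no critical value of $f^n$ except possibly $p$, so $V$ contains exactly one point $v$ of $f^{-n}(p)$. Let $X$ be an $n$-tile meeting $E$. Then $f^n$ maps $X\cap f^{-n}(W(p))$ homeomorphically onto a $0$-tile with a boundary arc removed. So this set is connected, lies in $V$, and contains a preimage of $p$. Hence $v\in X$.
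\end{proof}

\begin{lem}\label{small}
Let $f$ be a Thurston map. Suppose that, in some metric inducing the topology, all $n$-tiles have diameter at most $Cd^{-n/2}$ for every $n$. Then \textup{(a)} holds, and \textup{(c)} holds for the curve $\CC$.
\end{lem}

\begin{proof}
Clearly $f$ is expanding. Let $\eta>0$ be a Lebesgue number, in the given metric, of the cover $\{W(p)\}$. A set that joins opposite sides has diameter at least $\eta$ by Lemma~\ref{flower}(1). Hence $D_n\cdot Cd^{-n/2}\ge\eta$.
\end{proof}

\section{Latt\`es Maps and $D_n$}\label{necessity}
\noindent
In this section we prove that the three conditions are necessary.

A \emph{crystallographic group} is a discrete cocompact group $G$ of orientation-preserving isometries of $\C$. Its translations form a lattice $\Gamma$ of finite index, and its other elements are rotations. A holomorphic map $\Theta\colon\C\to\Ch$ is \emph{induced by $G$} if its fibers are the orbits of $G$. We use the following standard description \cite[Section~3]{MilLattes}. A rational map $f$ of degree $d\ge2$ is a Latt\`es map if and only if
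\begin{equation}\label{lattes}
f\circ\Theta=\Theta\circ B
\end{equation}
for some such $\Theta$ and some $B(z)=az+b$. In that case $|a|^2=d$, and $\post(f)$ is the finite set of critical values of $\Theta$.

\begin{lem}\label{theta}
Let $\Theta$ be induced by $G$. For each $r>0$ there is $\delta>0$ such that every connected set $E\subset\C$ with $\diam E\ge r$ has $\diam\Theta(E)\ge\delta$.
\end{lem}

\begin{proof}
Let $p\in\Ch$. For small $s<r/2$, the disks of radius $s$ centered at the points of $\Theta^{-1}(p)$ are disjoint, and their union is the full preimage of an open neighborhood of $p$. Take for $\delta$ a Lebesgue number of the cover by these neighborhoods.
\end{proof}

\begin{pro}\label{nec}
A Latt\`es map $f$ satisfies \textup{(a)}, \textup{(b)} and \textup{(c)}, the last for every Jordan curve $\CC\supset P$.
\end{pro}

\begin{proof}
By \eqref{lattes}, the local degrees of all iterates of $f$ are bounded by the largest local degree of $\Theta$. This gives (b).

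Let $Y$ be one of the two components of $\Ch\setminus\CC$. It is simply connected and contains no critical value of $\Theta$. So the components of $\Theta^{-1}(Y)$ map homeomorphically onto $Y$, and $G$ permutes them transitively. By the Sch\"onflies theorem, $Y$ is a finite union of connected sets of arbitrarily small diameter. Thus, by Lemma~\ref{theta}, these components have diameter at most some $C<\infty$, for both choices of $Y$.

A component of $f^{-n}(Y)$ misses $P$, so it is the image under $\Theta$ of a connected set $Z\subset\C$. Since $B^n(Z)$ is a connected subset of $\Theta^{-1}(Y)$, we have $\diam Z\le Cd^{-n/2}$. Therefore Lemma~\ref{small} applies to the quotient metric $\dist(\Theta^{-1}(p),\Theta^{-1}(q))$.
\end{proof}

\section{Existence of the Ramification Function}\label{existence}
\noindent
In this section we show that (a) and (c) make $f$ a self-covering of an orbifold. The numbers $D_n$ enter only through the following property.
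\begin{enumerate}
\item[$(*)$] For every $\delta>0$ there are $c_\delta>0$ and $n_\delta$ such that
\[
\length(f^n\circ\gamma)\ge c_\delta\, d^{n/2}
\]
for all $n\ge n_\delta$ and all paths $\gamma$ in $\Sp$ with $\diam\gamma\ge\delta$.
\end{enumerate}
If $f$ has this property, then so do its iterates.

\begin{lem}\label{length}
Conditions \textup{(a)} and \textup{(c)} imply $(*)$.
\end{lem}

\begin{proof}
Choose $\eta>0$ so that every set of diameter at most $\eta$ lies in some $W(p)$. Choose $k$ so that all $k$-tiles have diameter less than $\delta/2$. If $\diam\gamma\ge\delta$, then the $k$-tiles meeting $\gamma$ have no common point. By Lemma~\ref{flower}, the path $\alpha=f^k\circ\gamma$ joins opposite sides. Mark two or three points of $\alpha$ that already do so.

Let $n>k$, and suppose that $f^n\circ\gamma=f^{n-k}\circ\alpha$ has finite length $\ell$. Mark further points on $\alpha$, at most $\ell/\eta+5$ in all, so that $f^{n-k}$ maps each subpath between consecutive marks to a path of length at most $\eta$. For each mark choose an $(n-k)$-tile containing it. Consecutive tiles meet, by Lemma~\ref{flower}(2). Hence
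\[
\ell/\eta+5\ge D_{n-k}\ge c\,d^{(n-k)/2}.\qedhere
\]
\end{proof}

Until the end of the proof of Proposition~\ref{degrees}, let $f$ be a Thurston map with $\#P\ge3$ that satisfies $(*)$. Fix distinct points $p_0,p_1,p_\infty\in P$.

Pull back the complex structure of $\Sp=\Ch$ by $f^n$ and apply the uniformization theorem. This gives orientation-preserving homeomorphisms $\psi_n\colon\Ch\to\Sp$ such that
\[
R_n=f^n\circ\psi_n\ \text{ is rational},\qquad \psi_n(j)=p_j\ \text{ for }j=0,1,\infty .
\]
For $n\le N$, the map $\psi_n^{-1}\circ f^{N-n}\circ\psi_N$ is then rational as well. In particular $F_n=\psi_n^{-1}\circ f\circ\psi_{n+1}$ is rational of degree $d$, and $R_{n+1}=R_n\circ F_n$.

We work in the real Hilbert space $L^2(\C)$. By change of variables, a nonconstant rational map $R$ defines an isometry $U_R$ of this space into itself. This operator and its adjoint are
\[
U_Ru=\frac{|R'|\,(u\circ R)}{\sqrt{\deg R}},\qquad
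U_R^*u=\frac1{\sqrt{\deg R}}\sum_g|g'|\,(u\circ g),
\]
where $g$ runs over the local inverse branches of $R$. Note that $U_{R\circ S}=U_SU_R$. Put $U_n=U_{F_n}$ and $\rho_n=U_{R_n}\sigma$. Then $\rho_{n+1}=U_n\rho_n$ and $\|\rho_n\|^2=\pi$. For smooth paths $\gamma$ in $\C$, property $(*)$ reads
\begin{equation}\label{rho}
\int_\gamma\rho_n\,|dz|\ge c_\delta\qquad\text{if }\diam\psi_n(\gamma)\ge\delta\text{ and }n\ge n_\delta .
\end{equation}

\begin{lem}\label{equi}
The maps $\psi_n$ are equicontinuous, and there is $c_0>0$ with $\langle\rho_n,\sigma\rangle\ge c_0$ for all large $n$.
\end{lem}

\begin{proof}
We check equicontinuity at a point $a\in\C$; at $\infty$ one uses the coordinate $1/z$. Let $\delta$ be less than half of each distance between $p_0,p_1,p_\infty$. Choose $\epsilon>0$ with $c_\delta^2\log\frac1{2\epsilon}>2\pi^2$. We may ignore the finitely many $n<n_\delta$.

Suppose that all the circles $C_r=\{|z-a|=r\}$ with $\epsilon<r<1/2$ have $\diam\psi_n(C_r)\ge\delta$. By \eqref{rho} and the Cauchy--Schwarz inequality,
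\[
\frac{c_\delta^2}{r}\le2\pi\int_{C_r}\rho_n^2\,|dz| .
\]
Integrating in $r$ contradicts the choice of $\epsilon$. So some $\psi_n(C_r)$ lies in a disk $\Delta$ of radius $\delta$. The complement of $\Delta$ is connected and contains at least two of the points $p_j$, while the inside of $C_r$ contains at most one of $0,1,\infty$. Hence $\psi_n$ maps the inside of $C_r$, and with it the disk $|z-a|<\epsilon$, into $\Delta$. This proves equicontinuity.

Since $\psi_n(0)=p_0$ and $\psi_n(1)=p_1$, equicontinuity gives $t_0\in(0,1)$ such that $\diam\psi_n([0,1]+it)\ge\delta$ for all $n$ and all $t\in[0,t_0]$. On these segments $\sigma\ge1/3$. Integrating \eqref{rho} in $t$ gives $\langle\rho_n,\sigma\rangle\ge c_\delta t_0/3$ for $n\ge n_\delta$.
\end{proof}

Call a function $u$ \emph{$n$-regular} if $\|u\|^2\le\pi$ and, on $\C\setminus\psi_n^{-1}(P)$, it is positive and smooth and satisfies
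\begin{equation}\label{harnack}
|\nabla u(w)|\le\frac{12\,u(w)}{\dist(w,\psi_n^{-1}(P))}.
\end{equation}
The distance here is Euclidean.

\begin{lem}\label{almost}
For every large $N$ there are an index $n<N$, an $(n+1)$-regular function $u_N$ and an $n$-regular function $v_N$ such that
\[
\|v_N\|\ge c_0/\sqrt\pi,\qquad \|u_N-U_nv_N\|^2\le\pi/N .
\]
\end{lem}

\begin{proof}
Put $\beta_N=\sigma$ and $\beta_n=U_n^*\beta_{n+1}$ for $0\le n<N$. Then
\[
\langle\rho_n,\beta_n\rangle=\langle\rho_{n+1},\beta_{n+1}\rangle=\dots=\langle\rho_N,\sigma\rangle\ge c_0,
\]
so $\|\beta_n\|\ge c_0/\sqrt\pi$. Since $U_n$ is an isometry, $U_nU_n^*$ is an orthogonal projection, and Pythagoras' theorem gives
\[
\|\beta_{n+1}-U_n\beta_n\|^2=\|\beta_{n+1}\|^2-\|\beta_n\|^2 .
\]
Thus $\|\beta_n\|^2\le\pi$ for all $n$, and the $N$ differences on the right add up to at most $\pi$. Choose $n$ for which the difference is at most $\pi/N$, and put $u_N=\beta_{n+1}$ and $v_N=\beta_n$.

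It remains to prove \eqref{harnack} for every $\beta_n$. We have $\beta_n=U_R^*\sigma$ with $R=\psi_n^{-1}\circ f^{N-n}\circ\psi_N$. The set $\psi_n^{-1}(P)$ contains $R(0)$, $R(\infty)$ and the critical values of $R$. So on the disk with center $w$ and radius $r=\dist(w,\psi_n^{-1}(P))$, each inverse branch $g$ of $R$ is univalent and omits $0$ and $\infty$. Bieberbach's inequality and Koebe's one-quarter theorem give $|g''/g'|\le4/r$ and $|g'/g|\le4/r$ at $w$. Hence, at $w$,
\[
\Bigl|\nabla\log\frac{|g'|}{1+|g|^2}\Bigr|\le\Bigl|\frac{g''}{g'}\Bigr|+2\Bigl|\frac{g'}{g}\Bigr|\le\frac{12}{r}.
\]
Up to a constant factor, $\beta_n$ is the sum of the functions $|g'|/(1+|g|^2)$, and \eqref{harnack} is preserved under sums.
\end{proof}

\begin{pro}\label{degrees}
Suppose in addition that every point of $P$ has a preimage under $f$ outside $P$. If $x,y\notin P$ and $f(x)=f(y)$, then $\deg_f(x)=\deg_f(y)$.
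\end{pro}

\begin{proof}
Put $s=\deg_f(x)$ and $t=\deg_f(y)$. If $f(x)\notin P$, then $s=t=1$. Otherwise we may take $p_0=f(x)$ in the construction above. Let $n=n(N)$, $u_N$ and $v_N$ be as in Lemma~\ref{almost}. All limits below are taken along a subsequence of $N\to\infty$.

\emph{The maps converge.} We may assume that the limits
\[
q^*=\lim\psi_{n+1}^{-1}(q)\quad(q\in f^{-1}(P)),\qquad p_*=\lim\psi_n^{-1}(p)\quad(p\in P)
\]
exist. Both $q\mapsto q^*$ and $p\mapsto p_*$ are injective, by equicontinuity. Write $P^*$ and $P_*$ for the images of $P$ under them; both sets contain $0$ and $\infty$. The zeros, poles and $1$-points of $F_n$ are the points $\psi_{n+1}^{-1}(q)$ with $f(q)=p_0$, $p_\infty$ and $p_1$ respectively, with multiplicities $\deg_f(q)$. They have distinct limits. Writing $F_n$ as a product over its zeros and poles, we see that it converges uniformly on $\Ch$ to a rational map $F$ of degree $d$. This map has zeros of orders $s$ and $t$ at the points $x^*,y^*\in\C\setminus P^*$, and $F(q^*)=f(q)_*$ for all $q\in f^{-1}(P)$.

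\emph{The densities converge.} By \eqref{harnack}, the bound on the norms and the Arzel\`a--Ascoli theorem, we may assume that $u_N\to u$ locally uniformly on $\C\setminus P^*$, and $v_N\to v$ locally uniformly on $\C\setminus P_*$. The function $u$ is continuous, and by \eqref{harnack} it is either everywhere positive or identically zero. Since $\|u_N-U_nv_N\|\to0$, we get
\begin{equation}\label{invariant}
u=d^{-1/2}\,|F'|\,(v\circ F)\qquad\text{outside }F^{-1}(P_*).
\end{equation}

\emph{The limit is positive.} Every point of $\Ch$ has a preimage under $F$ outside $P^*$. For points of $P_*$ this follows from our assumption, and for other points from $F(P^*)\subset P_*$. As $F$ is open, there is a compact set $K\subset\C\setminus P^*$ whose interior $F$ maps onto $\Ch$. By Hurwitz's theorem, $F_n(K)=\Ch$ for large $N$. Therefore
\[
\int_K(U_nv_N)^2\ge\frac{\|v_N\|^2}{d}\ge\frac{c_0^2}{\pi d}.
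\]
It follows that $\int_Ku^2>0$, so $u$ is everywhere positive.

\emph{Comparison at $x^*$ and $y^*$.} In a punctured neighborhood of $x^*$ we have $u\asymp1$ and $|F'|\asymp|F|^{1-1/s}$, where $\asymp$ means equality up to bounded factors. So \eqref{invariant} gives $v(w)\asymp|w|^{1/s-1}$ as $w\to0$. The same argument at $y^*$ gives $v(w)\asymp|w|^{1/t-1}$. Hence $s=t$.
\end{proof}

\begin{cor}\label{nu}
If \textup{(a)} and \textup{(c)} hold, then there is a function $\nu\colon\Sp\to\N$, equal to $1$ outside $P$, such that
\begin{equation}\label{ram}
\nu(f(p))=\deg_f(p)\,\nu(p)\qquad\text{for all }p\in\Sp .
\end{equation}
\end{cor}

\begin{proof}
For all large $m$ some $m$-tile misses $P$, by expansion. This tile contains a preimage under $f^m$ of every point of $P$. So Proposition~\ref{degrees} applies to $f^m$, by Lemma~\ref{length}. For $p\in\Sp$, take a large $m$ and a point $x\in f^{-m}(p)\setminus P$, and put $\nu(p)=\deg_{f^m}(x)$. This number does not depend on $x$. It does not depend on $m$ either, because any point of $f^{-1}(x)$ is noncritical and lies outside $P$. Clearly $\nu=1$ outside $P$, and
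\[
\nu(f(p))=\deg_{f^{m+1}}(x)=\deg_f(p)\,\nu(p).\qedhere
\]
\end{proof}

\section{The Sufficiency of the Conditions}\label{sufficiency}
\noindent
We now lift $f$ to the plane and linearize the lift. We need the classical uniformization of Euclidean orbifolds; see \cite[Appendix~E]{MilDyn} or \cite[Appendix~A]{BM}.

\begin{thm}\label{orbifold}
Let $\nu\colon\Ch\to\N$ equal $1$ outside a finite set, and suppose that $\sum_p(1-1/\nu(p))=2$. Then there is a holomorphic map $\Theta\colon\C\to\Ch$, induced by a crystallographic group $G$, with $\deg_\Theta=\nu\circ\Theta$. Its group of deck transformations is $G$. Every branched covering $\Theta'\colon\C\to\Ch$ with $\deg_{\Theta'}=\nu\circ\Theta'$ has the form $\Theta\circ A$, where $A$ is an orientation-preserving homeomorphism of $\C$.
\end{thm}

\begin{thm}\label{suff}
If \textup{(a)} and \textup{(c)} hold, then $f$ is topologically conjugate to a Latt\`es map.
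\end{thm}

\begin{proof}
\emph{The lift.} Let $\nu$ be as in Corollary~\ref{nu}, and put $Q=f^{-1}(P)\supset P$. The Riemann--Hurwitz formula and \eqref{ram} give
\[
2-\#Q=d\,(2-\#P),\qquad \sum_{q\in Q}\frac1{\nu(q)}=d\sum_{p\in P}\frac1{\nu(p)} .
\]
Adding these, we see that $\chi=2-\sum_p(1-1/\nu(p))$ satisfies $\chi=d\chi$. So $\chi=0$, and Theorem~\ref{orbifold} provides $\Theta$ and $G$. By \eqref{ram}, its last assertion applies to $\Theta'=f\circ\Theta$. Thus $f\circ\Theta=\Theta\circ A$ for a homeomorphism $A$ of $\C$.

For $g\in G$, the map $AgA^{-1}$ is a deck transformation, so it lies in $G$. The nontrivial translations in $G$ are its elements without fixed points, so translations go to translations. Hence there is a real-linear map $L$ with $L\Gamma\subset\Gamma$ and
\[
A(z+\omega)=A(z)+L\omega\qquad(z\in\C,\ \omega\in\Gamma).
\]
In particular $A-L$ is bounded. Comparing degrees on the torus $\C/\Gamma$ gives $\det L=d$. Write $Dg$ for the linear part of $g\in G$. Conjugation by $g$ acts on $\Gamma$ as $Dg$, and therefore
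\begin{equation}\label{linear}
D(AgA^{-1})=L\,Dg\,L^{-1}.
\end{equation}

\emph{Expansion of the lift.} We claim that for each $r>0$ there is $b_r>0$ such that, for all large $n$,
\begin{equation}\label{stretch}
|A^n(z)-A^n(w)|\ge b_r\,d^{n/2}|z-w|\qquad\text{whenever }|z-w|\ge r .
\end{equation}
Let $I$ be the segment from $A^n(z)$ to $A^n(w)$. The path $A^{-n}(I)$ runs from $z$ to $w$, so it has at least $|z-w|/(2r)$ non-overlapping subpaths of diameter at least $r$. By Lemma~\ref{theta}, their images under $\Theta$ have diameter at least some $\delta=\delta(r)$. Apply $(*)$ to each image. Since $f^n\circ\Theta\circ A^{-n}=\Theta$, we get
\[
\length\Theta(I)\ge c_\delta\,d^{n/2}\,|z-w|/(2r)\qquad(n\ge n_\delta).
\]
The doubly periodic holomorphic map $\Theta$ is Lipschitz from $\C$ to the sphere, so \eqref{stretch} follows.

Take $w=0$ and $z\in\Gamma$ in \eqref{stretch}. For large $n$ this gives $|L^nz|\ge b_1d^{n/2}|z|$ for all $z\in\Gamma$ with $|z|\ge1$, hence for all $z\in\C$ by homogeneity and density. So the negative powers of $M=d^{-1/2}L$ are bounded. A real $2\times2$ matrix of determinant $1$ has the same norm as its inverse. Hence
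\begin{equation}\label{bounded}
\sup_{n\in\Z}\|M^n\|<\infty .
\end{equation}

\emph{The conjugacy.} By \eqref{bounded}, the difference
\[
L^{-n-1}A^{n+1}-L^{-n}A^n=L^{-n-1}(A-L)A^n
\]
is uniformly $O(d^{-n/2})$. So $L^{-n}A^n$ converges uniformly to a continuous map $h$, at bounded distance from the identity, with $h\circ A=L\circ h$. By \eqref{stretch} and \eqref{bounded}, $h$ is injective. It is also proper, so it is a homeomorphism of $\C$ by invariance of domain.

For $g\in G$, the map $A^ngA^{-n}$ is affine with linear part $L^n\,Dg\,L^{-n}$, by \eqref{linear}. So $L^{-n}A^ng$ and $Dg\,L^{-n}A^n$ differ by a constant. In the limit, $hgh^{-1}$ is affine with linear part $Dg$.

By \eqref{linear}, $M$ normalizes the finite group $\{Dg:g\in G\}$. By \eqref{bounded}, the maps $M^nDg$ then form a bounded group, which preserves some inner product. After a real-linear change of coordinates, all these maps are rotations. In the new coordinates $G'=hGh^{-1}$ is a crystallographic group, and $L$ is multiplication by a complex number. The map $\Theta\circ h^{-1}$ induces a homeomorphism from $\C/G'$ onto $\Sp$, so the Riemann surface $\C/G'$ is isomorphic to $\Ch$. Since
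\[
f\circ(\Theta\circ h^{-1})=(\Theta\circ h^{-1})\circ L,
\]
this homeomorphism conjugates $f$ to the holomorphic map that $L$ induces on $\C/G'$. That map is a Latt\`es map by \eqref{lattes}.
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
A topological conjugacy preserves local degrees and carries tiles to tiles, so it preserves (a), (b) and (c). The first assertion therefore follows from Proposition~\ref{nec}. The converse is Theorem~\ref{suff}.
\end{proof}

\begin{cor}
A Thurston map of degree $d$ is topologically conjugate to a Latt\`es map if and only if, for some Jordan curve through its postcritical points and some metric inducing the topology, its $n$-tiles have diameter $O(d^{-n/2})$.
\end{cor}

\begin{proof}
The proof of Proposition~\ref{nec} provides such a metric. Conversely, apply Lemma~\ref{small} and Theorem~\ref{suff}.
\end{proof}

In a visual metric with expansion factor $\Lambda$, the $n$-tiles have diameter comparable to $\Lambda^{-n}$ \cite[Chapter~8]{BM}. So the corollary also recovers Yin's result that a visual metric with $\Lambda=d^{1/2}$ forces conjugacy to a Latt\`es map.

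\begin{thebibliography}{Mil06b}

\bibitem[BK02]{BK}
M.~Bonk and B.~Kleiner, \emph{Quasisymmetric parametrizations of two-dimensional metric spheres}, Invent. Math. \textbf{150} (2002), 127--183.

\bibitem[BM17]{BM}
M.~Bonk and D.~Meyer, \emph{Expanding Thurston Maps}, Math. Surveys Monogr. 225, Amer. Math. Soc., 2017; arXiv:1009.3647.

\bibitem[Cou50]{Cou}
R.~Courant, \emph{Dirichlet's Principle, Conformal Mapping, and Minimal Surfaces}, Interscience, 1950.

\bibitem[DH93]{DH}
A.~Douady and J.~H. Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. \textbf{171} (1993), 263--297.

\bibitem[HK98]{HK}
J.~Heinonen and P.~Koskela, \emph{Quasiconformal maps in metric spaces with controlled geometry}, Acta Math. \textbf{181} (1998), 1--61.

\bibitem[May02]{May}
V.~Mayer, \emph{Comparing measures and invariant line fields}, Ergodic Theory Dynam. Systems \textbf{22} (2002), 555--570.

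\bibitem[Mey09]{Mey}
D.~Meyer, \emph{Dimension of elliptic harmonic measure of snowspheres}, Illinois J. Math. \textbf{53} (2009), 691--721.

\bibitem[Mil06a]{MilDyn}
J.~Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton Univ. Press, 2006.

\bibitem[Mil06b]{MilLattes}
J.~Milnor, \emph{On Latt\`es maps}, in: Dynamics on the Riemann Sphere, Eur. Math. Soc., 2006, 9--43; arXiv:math/0402147.

\bibitem[Shu69]{Shu}
M.~Shub, \emph{Endomorphisms of compact differentiable manifolds}, Amer. J. Math. \textbf{91} (1969), 175--199.

\bibitem[Yin11]{Yin}
Q.~Yin, \emph{Latt\`es maps and combinatorial expansion}, arXiv:1109.2664 (2011).

\bibitem[Zdu90]{Zdu}
A.~Zdunik, \emph{Parabolic orbifolds and the dimension of the maximal measure for rational maps}, Invent. Math. \textbf{99} (1990), 627--649.

\end{thebibliography}

\end{document}
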